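\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}

\title[Sharp limit theorems for a tagged soliton]{Sharp limit theorems for a tagged soliton\\ in the box-ball system}
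\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the box-ball system under an arbitrary invariant measure with independent i.i.d.\ soliton components. We show that the trajectory of a tagged soliton is exactly a delayed renewal-reward process, whose jumps and waiting times are given by two independent branching processes. From this we obtain a necessary and sufficient condition for the invariance principle, a characterization of the stable limits that can replace it, and a large deviation principle without any moment assumption. The variance and the rate function are explicit. In particular, the limit theorems proved by Olla, Sasada and Suda for Bernoulli and Markov measures hold for every $\q$-statistics and every soliton size, and the large deviation principle then holds for the whole path.
\end{abstract}

\maketitle

\section{Introduction}

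In an integrable many-body system the conserved quantities are carried by quasi-particles, which survive collisions and are only displaced by them. Generalized hydrodynamics predicts that in a stationary state a tagged quasi-particle travels at an effective velocity, and that its random collisions make it diffuse around the resulting straight line \cite{DBD,GHKV}. Brownian fluctuations have been proved for hard rods \cite{FFGS,FO}, for the Toda lattice in a range of thermal states \cite{AN}, and for the box-ball system (BBS) \cite{OSS}. This paper is about the last model.

The BBS is a cellular automaton on $\{0,1\}^{\Z}$ due to Takahashi and Satsuma \cite{TS}. In one time step a carrier sweeps the line from left to right. It takes every ball it meets, and it leaves one ball in every empty box that it reaches while loaded. The quasi-particles are solitons of sizes $k\in\N$. Ferrari, Nguyen, Rolla and Wang \cite{FNRW} encode a configuration by the numbers $\zeta_k(j)$ of $k$-solitons attached to the $j$-th $k$-slot. They show that one obtains an invariant measure by taking these numbers independent, with a law $\pi_k$ depending only on $k$, provided that $\sum_k k\,\E\zeta_k(0)<\infty$. We call these measures \emph{slot-product measures}. When all $\pi_k$ are geometric they are the $\q$-statistics of \cite{FG}, which include the Bernoulli and the stationary Markov measures of density less than $1/2$.

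Let $Y_k(n)$ be the displacement of a tagged $k$-soliton after $n$ steps. By \cite{FNRW}, $Y_k(n)/n$ converges almost surely to a constant $v_k$. The main theorem of Olla, Sasada and Suda describes the deviations from this limit.

\begin{theorem*}[{\cite[Theorem 2.1]{OSS}}]
Let the initial distribution be a Bernoulli or stationary Markov measure of density less than $1/2$ under which the word $11$ has positive probability. Then for every $k$ the displacement $Y_k$ satisfies an invariance principle (IP), and $Y_k(n)/n$ satisfies a large deviation principle (LDP) and converges to $v_k$ in every $L^p$, $1\le p<\infty$.
\end{theorem*}

For a general $\q$-statistics, \cite[Theorem 4.7]{OSS} derives the IP and the LDP from the assumption that corresponding statements hold for the number of steps at which the tagged soliton is blocked by larger ones. That assumption is verified there in two situations where a Markov chain is available: for sufficiently large $k$ if $\q$ is asymptotically Markov, and for the two largest sizes if only finitely many sizes occur. We remove the assumption and treat all slot-product measures.

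\begin{claim}[Limit theorems]\label{claim:limit}
Take any slot-product measure under which $k$-solitons occur.
\begin{enumerate}
\item The IP holds if and only if $\sum_{\ell\ne k}\ell\,\Var\zeta_\ell(0)<\infty$. If this sum diverges, $Y_k$ has the same stable limits of index in $(1,2]$ as an explicit compound Poisson process.
\item The LDP always holds. If its rate function is good, it also holds for the whole path.
\item Convergence in $L^p$ is equivalent to a moment condition on the sizes smaller than $k$.
\end{enumerate}
For $\q$-statistics all these conditions are automatically satisfied.
\end{claim}

The precise statements are Theorems \ref{thm:main} and \ref{thm:stable} and Corollary \ref{cor:q}. They rest on an exact description of the trajectory, given in Theorem \ref{thm:renewal}.

\begin{claim}[Renewal structure]\label{claim:renewal}
Condition a slot-product measure on having a record at the origin. Then, after an almost surely finite initial period, a tagged soliton makes i.i.d.\ jumps separated by i.i.d.\ waiting times, and the jumps are independent of the waiting times.
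\end{claim}

As in \cite{OSS}, our combinatorial tool is the skip map of Suda \cite{S}. It is a version of the $10$-elimination \cite{MIT,KNTW} and lowers the size of every soliton by one. The part of Claim \ref{claim:renewal} about the jumps is essentially contained in \cite[Lemmas 5.5 and 5.8]{OSS}, and the functions $U_k$ below come from there. The new part concerns the waiting times, which depend on infinitely many interacting sizes. We follow one site through all iterates of the skip map. Its successive images satisfy second order difference inequalities in the soliton size, in which time enters only as the slope at infinity. (Macroscopic changes of coordinates of this kind underlie the hydrodynamic limit of \cite{CS}.) We solve this boundary value problem by shooting: we prescribe the number of jumps and read off the time. Each additional jump then uses fresh variables $\zeta_\ell(j)$, which gives independence.

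After this step we use classical methods of renewal theory; see \cite{GW,W,Z}. Two further points need work. One is to express the domain of attraction in terms of the laws $\pi_\ell$. The other is the LDP under the unconditioned measure, whose density with respect to the conditioned one may have no moment beyond the first. We consider one soliton at a time, and we do not treat stable limits of index $1$.

Section \ref{sec:BBS} contains the definitions and the results. Section \ref{sec:skip} is deterministic and concerns the skip map. Section \ref{sec:renewal} establishes the renewal structure. The limit theorems are proved in Sections \ref{sec:IP}--\ref{sec:Lp}, and one combinatorial lemma is proved in the appendix.

\section{Box-ball system and main results}\label{sec:BBS}

\subsection{Dynamics and solitons}

Let $\Omega$ be the set of $\eta\in\{0,1\}^{\Z}$ whose density of $1$s exists at both ends of $\Z$, with a common value less than $1/2$. A site $x$ is a \emph{record} if $\sum_{y=z}^x(2\eta(y)-1)<0$ for all $z\le x$. The dynamics is given by $T\eta(x)=0$ at records and $T\eta(x)=1-\eta(x)$ elsewhere. It maps $\Omega$ into itself \cite[Section 2]{FNRW}. Let $\Omega_0$ be the set of $\eta\in\Omega$ with a record at $0$.

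A \emph{Dyck word} is a finite, possibly empty, word with equally many $1$s and $0$s, in which every prefix has at least as many $1$s as $0$s. We call a configuration \emph{regular} if it is a two-sided concatenation of words $0D$ with $D$ a Dyck word. These words are its \emph{excursions}, and their initial sites are exactly its records. Every $\eta\in\Omega$ is regular.

Solitons are found by applying the Takahashi--Satsuma algorithm to each $D$. One takes the leftmost run that is not longer than the next run. If its length is $k$, it forms a \emph{$k$-soliton} together with the first $k$ letters of the next run. One deletes these $2k$ letters and repeats. The sites of a soliton $\gamma$ that carry $1$s form its \emph{head}, and the others form its \emph{tail}. Its position is $X(\gamma)=\min\gamma-1$. The successor of $\gamma$ is the soliton of $T\eta$ whose head is the tail of $\gamma$ \cite[Proposition 1.3]{FNRW}.

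As in \cite{OSS}, we number the $k$-solitons of $\eta$ from left to right, so that number $1$ is the first one whose position is at least the last record in $(-\infty,0]$. Let $X^i_k(n)$ be the position at time $n$ of the $i$-th $k$-soliton, and put
\[
Y^i_k(n)=X^i_k(n)-X^i_k(0).
\]

\subsection{Slot-product measures}

A \emph{$k$-slot} is a record, or the $m$-th site of a head or of a tail for some $m>k$. For $\eta\in\Omega_0$, number the $k$-slots increasingly, with number $0$ at the origin. Let $\zeta_k(j)$ be the number of $k$-solitons between the $k$-slots $j$ and $j+1$.

For $\ell\in\N=\{1,2,\dots\}$ let $\pi_\ell$ be a probability measure on $\Z_{\ge0}$ with mean $\alpha_\ell$ and variance $\beta_\ell\in[0,\infty]$. Our only standing assumption is
\begin{equation}\label{eq:standing}
0<\sum_{\ell\ge1}\ell\alpha_\ell<\infty .
\end{equation}
By \cite[Theorem 1.5]{FNRW} there is a shift-ergodic, $T$-invariant probability measure $\mu$ on $\Omega$ such that, under $\nu=\mu(\,\cdot\mid\Omega_0)$, the variables $\zeta_\ell(j)$, $\ell\in\N$, $j\in\Z$, are independent and $\zeta_\ell(j)$ has law $\pi_\ell$. This is the slot-product measure. The $\q$-statistics is the case $\pi_\ell(m)=(1-q_\ell)q_\ell^m$, with $q_\ell\in[0,1)$ and $\sum_\ell\ell q_\ell<\infty$.

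\subsection{Scaling limits for a tagged soliton}

Put $u_\ell(\lambda)=\log\E_\nu e^{2\lambda\zeta_\ell(0)}$. For $\ell\ge0$ and $\lambda,\theta\in\R$ define
\begin{align}
s_\ell&=\ell+2\sum_{1\le b<\ell}(\ell-b)\alpha_bs_b,&
w_\ell&=1+2\sum_{b>\ell}(b-\ell)\alpha_bw_b,\label{eq:sw}\\
U_\ell(\lambda)&=\ell\lambda+\sum_{1\le b<\ell}(\ell-b)\,u_b(U_b(\lambda)),&
V_\ell(\theta)&=\theta+\sum_{b>\ell}(b-\ell)\,u_b(V_b(\theta)).\label{eq:UV}
\end{align}
In the two equations on the right we first restrict the sum to $b\le L$. Backward recursion then gives solutions $w^L_\ell$ and $V^L_\ell$, which are monotone in $L$, and $w_\ell$, $V_\ell$ denote their limits. The value $+\infty$ is allowed in \eqref{eq:UV}. Backward induction gives
\begin{equation}\label{eq:wbound}
1\le w_\ell\le\prod_{b>\ell}(1+2b\alpha_b)<\infty .
\end{equation}
The effective velocities are $v_\ell=s_\ell/w_\ell$, as in \cite[Theorem 1.2]{FNRW}. For $\ell\ne k$ put
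\[
f_{k\ell}=\frac{w_\ell}{w_0}\,|v_k-v_\ell|,\qquad
d_{k\ell}=\begin{cases}2s_\ell&\text{if }\ell<k,\\ -2v_kw_\ell&\text{if }\ell>k.\end{cases}
\]
One may think of $f_{k\ell}$ as the rate at which a $k$-soliton meets $\ell$-slots, and of $d_{k\ell}$ as the total shift caused by one more $\ell$-soliton. Define
\begin{gather}
D_k=\sum_{\ell\ne k}f_{k\ell}\,d_{k\ell}^2\,\beta_\ell,\qquad
\Pi_k(A)=\sum_{\ell\ne k}f_{k\ell}\;\nu\big(d_{k\ell}\zeta_\ell(0)\in A\setminus\{0\}\big),\label{eq:DPi}\\
I_k(x)=\sup\{\lambda x+\theta\ ;\ U_k(\lambda)+V_k(\theta)\le0\}.\label{eq:I}
\end{gather}
Sums over $\ell\neq k$ run over $\ell\in\N$. By \eqref{eq:size} below, $\Pi_k$ is a finite measure with a finite first moment.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. Let $k\in\N$ satisfy $\alpha_k>0$, let $i\in\Z$, and let $\PP$ be either $\mu$ or $\nu$.
\begin{enumerate}
\item If $\sum_{\ell\ne k}\ell\beta_\ell<\infty$, then $D_k<\infty$, and under $\PP$ the process
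\[
t\mapsto n^{-1/2}\big(Y^i_k(\lfloor nt\rfloor)-v_knt\big)
\]
converges weakly, for the locally uniform topology, to a centered Brownian motion with variance $D_k$. If $\sum_{\ell\ne k}\ell\beta_\ell=\infty$, then for every $K>0$
\begin{equation}\label{eq:spread}
\lim_{n\to\infty}\ \sup_{x\in\R}\PP\big(|Y^i_k(n)-x|\le K\sqrt n\big)=0 .
\end{equation}

\item Under $\PP$ the sequence $Y^i_k(n)/n$ satisfies the LDP with speed $n$ and convex rate function $I_k$. This rate function is good if and only if each $\pi_\ell$ with $\ell<k$ has some finite exponential moment. In that case the paths $(Y^i_k(\lfloor nt\rfloor)/n)_{0\le t\le1}$ satisfy the LDP in the space of nondecreasing functions $\varphi$ with $\varphi(0)=0$, for the topology of pointwise convergence, with the good rate function
\[
\mathcal I_k(\varphi)=\sup_{0=t_0<\dots<t_M=1}\ \sum_{r=1}^M(t_r-t_{r-1})\,I_k\Big(\frac{\varphi(t_r)-\varphi(t_{r-1})}{t_r-t_{r-1}}\Big).
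\]

\item Let $1\le p<\infty$. Then $Y^i_k(n)/n\to v_k$ in $L^p(\nu)$ if and only if each $\pi_\ell$ with $\ell<k$ has a finite $p$-th moment. The convergence holds in $L^p(\mu)$ if these laws have finite $(p+1)$-th moments, and for $i\le0$ this condition is also necessary.
\end{enumerate}
\end{theorem}

For absolutely continuous $\varphi$, Jensen's inequality and Fatou's lemma give $\mathcal I_k(\varphi)=\int_0^1I_k(\varphi'(t))\,dt$. The next theorem describes what can happen when the IP fails.

\begin{theorem}\label{thm:stable}
In the setting of Theorem \ref{thm:main}, suppose that $\sum_{\ell\ne k}\ell\beta_\ell=\infty$. Let $a_n\to\infty$, and let $\cS$ be a nondegenerate centered stable L\'evy process of index in $(1,2]$. Under $\PP$ the process
\[
t\mapsto a_n^{-1}\big(Y^i_k(\lfloor nt\rfloor)-v_knt\big)
\]
converges weakly to $\cS$ in $D[0,\infty)$ with Skorokhod's $M_1$ topology if and only if, for all $y\in\R$,
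\begin{equation}\label{eq:attraction}
\lim_{n\to\infty}n\int\Big(e^{\ii yx/a_n}-1-\frac{\ii yx}{a_n}\Big)\Pi_k(dx)=\log\E e^{\ii y\cS(1)}.
\end{equation}
\end{theorem}

Thus a limit of index $\kappa\in(1,2]$ exists for some normalization exactly when $\Pi_k/\Pi_k(\R)$ lies in the domain of attraction of a stable law of index $\kappa$.

\begin{corollary}\label{cor:q}
Let $\mu$ be any $\q$-statistics, let $q_k>0$, and let $i\in\Z$. Under both $\mu$ and $\nu$, the process $Y^i_k$ satisfies the IP with
\[
D_k=\frac4{w_0}\sum_{\ell\ge1}\frac{q_\ell}{(1-q_\ell)^2}\,w_\ell^3\,v_{\min(k,\ell)}^2\,|v_k-v_\ell|<\infty ,
\]
both LDPs of Theorem \ref{thm:main} (2), and the law of large numbers in every $L^p$, $1\le p<\infty$. The function $I_k$ is the Legendre transform of
\[
\Lambda_k(\lambda)=-V_k^{-1}(-U_k(\lambda)),
\]
where $\Lambda_k(\lambda)=\infty$ if $U_k(\lambda)=\infty$. If $q_\ell>0$ for some $\ell\ne k$, then $D_k>0$ and $I_k$ is real analytic and strictly convex in the interior of its domain.
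\end{corollary}

\begin{remark}
Stable limits occur even when every $\pi_\ell$ has bounded support. Let $1<\kappa<2$ and $\pi_\ell=(1-\ell^{-\kappa-2})\delta_0+\ell^{-\kappa-2}\delta_\ell$. Then \eqref{eq:standing} holds. Since $w_\ell\to1$, and $f_{k\ell}/\ell\to1$ by \eqref{eq:wronski} below, we have $\Pi_k(-\infty,-x)\sim\kappa^{-1}(2v_k/x)^{\kappa}$ as $x\to\infty$. So every soliton has fluctuations of order $n^{1/\kappa}$, and the limit is a spectrally negative $\kappa$-stable process.
\end{remark}

\begin{remark}
The formula for $D_k$ has the form predicted in \cite{DBD,GHKV}. If a $\q$-statistics has only one size $\ell$ above $k$, then
\[
V_k(\theta)=\theta+(\ell-k)\log\frac{1-q_\ell}{1-q_\ell e^{2\theta}} .
\]
For $\ell=k+1$ this reproduces the formulas of \cite[Theorem 4.18]{OSS}. For $\ell\ge k+2$ it does not. In that case the limiting cumulant generating function displayed there does not vanish at $0$, so it needs correction.
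\end{remark}

\section{The skip map in space-time}\label{sec:skip}

Lemmas \ref{lem:skip} and \ref{lem:solitons} are versions of known properties of the skip map \cite{S,OSS}. We prove them because we need them with a particular labeling of the sites at all times.

A \emph{trajectory} is a sequence $(\eta_t)_{t\ge0}$ of regular configurations such that $\eta_{t+1}=T\eta_t$ and $0$ is a record of $\eta_0$. Let $r(x,t)$ be the indicator that $x$ is a record of $\eta_t$, and let $c(x,t)$ be the indicator that $\eta_t(x)\ne\eta_t(x+1)$. Call $x$ a \emph{slot} of $\eta_t$ if $\eta_t(x)=\eta_t(x-1)$. If $x$ is a record of $\eta_t$, then
\begin{equation}\label{eq:record}
\eta_t(x-1)=\eta_t(x)=0,\qquad\eta_{t+1}(x)=\eta_{t+1}(x+1)=0 .
\end{equation}
Checking the four possible values of $(r(x,t),r(x+1,t))$, we find
\begin{equation}\label{eq:conservation}
c(x,t+1)-c(x,t)=r(x+1,t)-r(x,t).
\end{equation}
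Hence there is a unique function $h$ with $h(0,0)=0$ and
\begin{equation}\label{eq:h}
h(x+1,t)-h(x,t)=1-c(x,t),\qquad h(x,t+1)-h(x,t)=-r(x,t).
\end{equation}
It satisfies $|h(x,t)|\le|x|+t$. The sites $\sigma(j,t)=\min\{x\ ;\ h(x,t)=j\}$, $j\in\Z$, are the slots of $\eta_t$ in increasing order. Define
\[
\eta'_t(j)=\eta_t(\sigma(j,t)).
\]
Objects associated with $\eta'$ carry a prime.

\begin{lemma}\label{lem:skip}
The sequence $(\eta'_t)$ is a trajectory. The map $\sigma(\cdot,t)$ sends the records of $\eta'_t$ onto those of $\eta_t$, and every excursion of length greater than $1$ is shortened by at least $2$. There is a function $\zeta:\Z\to\Z_{\ge0}$, independent of $t$, such that
\begin{align}
\sigma(j+1,t)-\sigma(j,t)&=1+2\zeta(j)+c'(j,t),\label{eq:gap}\\
\sigma(j,t)&=2j-h'(j,t)+2S(j),\label{eq:sigma}
\end{align}
where $S(0)=0$ and $S(j+1)-S(j)=\zeta(j)$ for $j\in\Z$.
\end{lemma}

\begin{proof}
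Records are slots by \eqref{eq:record}. In an excursion $0D$ we delete the first letter of each run of $D$. The resulting word is the same as if we erased all factors $10$ of $D$, so it is again an excursion. This proves that $\eta'_t$ is regular, and it proves the statements on records and lengths.

Let $x=\sigma(j,t)$. If $x$ is a record, then $x+1$ is a slot of $\eta_{t+1}$ carrying a $0$, and $h(x+1,t+1)=j$. If $x$ is not a record, then neither is $x-1$, because a $0$ that follows a record is a record. Both letters are then flipped, so $x$ is a slot of $\eta_{t+1}$, and $h(x,t+1)=j$. Therefore
\begin{equation}\label{eq:move}
\sigma(j,t+1)=\sigma(j,t)+r'(j,t),
\end{equation}
and $\eta'_{t+1}=T\eta'_t$. Since $\sigma(0,0)=0$, the sequence $(\eta'_t)$ is a trajectory.

Between two consecutive slots the letter changes at every site. So the number of sites strictly between $\sigma(j,t)$ and $\sigma(j+1,t)$ has the parity of $c'(j,t)$, and \eqref{eq:gap} defines a nonnegative integer $\zeta(j)$. It is independent of $t$ by \eqref{eq:move} and by \eqref{eq:conservation} for $\eta'$. Finally, the two sides of \eqref{eq:sigma} vanish at $(0,0)$ and have the same increments in $j$ and in $t$.
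\end{proof}

\begin{lemma}\label{lem:solitons}
\begin{enumerate}
\item The $1$-solitons of $\eta_t$ are the pairs $\{\sigma(j,t)+2a-1,\ \sigma(j,t)+2a\}$ with $j\in\Z$ and $1\le a\le\zeta(j)$. The label $(j,a)$ of a $1$-soliton is constant in time.
\item For $k\ge2$, the $k$-solitons $\gamma$ of $\eta_t$ are obtained bijectively from the $(k-1)$-solitons $\gamma'$ of $\eta'_t$ by applying the map $A\mapsto\sigma(A,t)\cup\{\sigma(\min A,t)-1\}$ to the head and to the tail. The added sites are not slots. This bijection commutes with taking successors, and
\[
X(\gamma)=\sigma(X(\gamma'),t)+2\zeta(X(\gamma')).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Now let $\eta\in\Omega_0$. Put $\eta^0_t=T^t\eta$, and let $\eta^\ell=(\eta^{\ell-1})'$ be the trajectory at \emph{level} $\ell$. We write $h_\ell,c_\ell$ for the functions associated with $\eta^\ell$, and $\sigma_\ell,\zeta_\ell,S_\ell$ for those arising in the passage from $\eta^{\ell-1}$ to $\eta^\ell$. By Lemma \ref{lem:solitons} and induction, the sites of $\eta$ that survive to level $k$ are its $k$-slots, and $\zeta_k$ is the component defined in Section \ref{sec:BBS}.

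For a sequence $(y_\ell)$ we write $\Delta y_\ell=y_{\ell+1}-2y_\ell+y_{\ell-1}$.

\begin{lemma}\label{lem:sandwich}
Fix $k,t\ge0$ and $y_k\in\Z$. For $\ell\ge k$ put $y_{\ell+1}=h_\ell(y_\ell,t)$ and $c_\ell=c_\ell(y_\ell,t)$. Then
\begin{equation}\label{eq:sandwich}
2S_\ell(y_\ell)\le\Delta y_\ell\le2S_\ell(y_\ell+1)+c_\ell-c_{\ell-1},\qquad\ell>k .
\end{equation}
For all large $\ell$ we have $y_\ell-y_{\ell+1}=t$ and $c_\ell=0$.
\end{lemma}

\begin{proof}
We have $\sigma_\ell(y_\ell,t)\le y_{\ell-1}<\sigma_\ell(y_\ell+1,t)$. If $c_{\ell-1}=1$, then $y_{\ell-1}+1$ is not a slot, so it is also smaller than $\sigma_\ell(y_\ell+1,t)$. By \eqref{eq:gap},
\[
0\le y_{\ell-1}-\sigma_\ell(y_\ell,t)\le2\zeta_\ell(y_\ell)+c_\ell-c_{\ell-1}.
\]
The middle term equals $\Delta y_\ell-2S_\ell(y_\ell)$ by \eqref{eq:sigma}. This proves \eqref{eq:sandwich}.

Fix $t'\le t$ and a record $x$ of $T^{t'}\eta$. Its image at level $\ell$ is a record of modulus at most $|x|+\ell t$. Since $T^{t'}\eta\in\Omega$, the position of the $m$-th record counted from $x$ is asymptotically linear in $m$. So the $m$-th excursion has length $o(|m|)$. For any $C$ and all large $\ell$, Lemma \ref{lem:skip} therefore shows that the excursions with $|m|\le C\ell$ are reduced to single records at level $\ell$. Hence, for any $C'$ and all large $\ell$, every site of $[-C'\ell,C'\ell]$ is a record of $\eta^\ell_{t'}$ for every $t'\le t$. Since $|y_\ell|\le|y_k|+\ell t$, the last assertion follows from \eqref{eq:h}.
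\end{proof}

\section{Renewal structure of a tagged soliton}\label{sec:renewal}

From now on $k$ and $i$ are fixed, $\alpha_k>0$, and $Y=Y^i_k$. Constants may depend on $k$, $i$ and the laws $\pi_\ell$.

\subsection{Two branching processes}

Let $\omega_\ell(j)$, $\ell\ne k$, $j\ge1$, be independent, with $\omega_\ell(j)$ of law $\pi_\ell$. Put $Z_k=0$ and $Z_{k-1}=Z_{k+1}=1$. Solve
\begin{equation}\label{eq:branching}
\Delta Z_\ell=2\sum_{j=1}^{Z_\ell}\omega_\ell(j)
\end{equation}
downwards for $\ell=k-1,\dots,1$ and upwards for $\ell=k+1,k+2,\dots$. In both directions $Z_\ell$ is determined before $\omega_\ell$ is used, and $Z_\ell\ge|\ell-k|$. Define
\[
\chi=Z_0,\qquad\tau^L=Z_{L+1}-Z_L=1+2\sum_{k<\ell\le L}\sum_{j\le Z_\ell}\omega_\ell(j),\qquad\tau=\lim_{L\to\infty}\tau^L .
\]
The variables $\chi\ge1$ and $\tau\ge1$ are independent. We have $Z_\ell\le\chi$ for $\ell<k$, and $Z_\ell\le\ell\tau$ for $\ell>k$. Also $\chi\ge Z_0-Z_1\ge2\sum_{\ell<k}\sum_{j\le Z_\ell}\omega_\ell(j)$.

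We will use the summation formula
\begin{equation}\label{eq:green}
\sum_{\ell=a+1}^b(g_\ell\Delta z_\ell-z_\ell\Delta g_\ell)=(g_bz_{b+1}-g_{b+1}z_b)-(g_az_{a+1}-g_{a+1}z_a).
\end{equation}
Both $s$ and $w$ solve $\Delta g_\ell=2\alpha_\ell g_\ell$ for $\ell\ge1$, and $w_\ell$ decreases to $1$. So \eqref{eq:green} gives
\begin{equation}\label{eq:wronski}
s_{\ell+1}w_\ell-s_\ell w_{\ell+1}=w_0,\qquad v_{\ell+1}-v_\ell=\frac{w_0}{w_\ell w_{\ell+1}}\in[w_0^{-1},w_0].
\end{equation}
Consequently there is a constant $C$ such that
\begin{equation}\label{eq:size}
C^{-1}\ell\le f_{k\ell}\le C\ell,\qquad C^{-1}\le|d_{k\ell}|\le C\qquad(\ell\in\N,\ \ell\ne k).
\end{equation}
In particular, $D_k<\infty$ if and only if $\sum_{\ell\ne k}\ell\beta_\ell<\infty$.

\begin{lemma}\label{lem:branching}
We have $\E Z_\ell=w_kf_{k\ell}$ for $\ell\ne k$, $\E\chi=s_k$ and $\E\tau=w_k$. The centered variable $\xi=\chi-v_k\tau$ satisfies
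\begin{equation}\label{eq:xi}
\xi=\sum_{\ell\ne k}d_{k\ell}\sum_{j\le Z_\ell}(\omega_\ell(j)-\alpha_\ell),\qquad\Var\xi=w_kD_k\in[0,\infty].
\end{equation}
Moreover, $\log\E e^{\lambda\chi}=U_k(\lambda)$ and $\log\E e^{\theta\tau}=V_k(\theta)$.
\end{lemma}

\begin{proof}
On each side of $k$, the sequences $\E Z_\ell$ and $w_kf_{k\ell}=|s_\ell w_k-s_kw_\ell|/w_0$ solve $\Delta g_\ell=2\alpha_\ell g_\ell$. By \eqref{eq:wronski} they have the same initial values, so they coincide. Thus $\sum_\ell\alpha_\ell\E Z_\ell<\infty$, and $\tau$ is integrable.

Apply \eqref{eq:green} with $z=Z$, taking $g=s$ below $k$ and $g=w$ above $k$. We have $Z_L(w_L-w_{L+1})\le2\tau w_0L\sum_{b>L}\alpha_b\to0$, so
\begin{align*}
\chi-s_k&=2\sum_{\ell<k}s_\ell\sum_{j\le Z_\ell}(\omega_\ell(j)-\alpha_\ell),&
\tau-w_k&=2\sum_{\ell>k}w_\ell\sum_{j\le Z_\ell}(\omega_\ell(j)-\alpha_\ell).
\end{align*}
In the order of their construction, the terms indexed by $\ell$ are martingale differences with summable $L^1$ norms. This gives the means and \eqref{eq:xi}, including the case of infinite variance.

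Next, $\Delta U_\ell=u_\ell(U_\ell)$, and $\Delta V^L_\ell=u_\ell(V^L_\ell)$ for $\ell\le L$. If $U_k(\lambda)$ and $V^L_k(\theta)$ are finite, then \eqref{eq:green} gives
\begin{equation}\label{eq:tilt}
\begin{aligned}
\lambda\chi-U_k(\lambda)&=\sum_{\ell<k}\ \sum_{j\le Z_\ell}\big[2U_\ell(\lambda)\,\omega_\ell(j)-u_\ell(U_\ell(\lambda))\big],\\
\theta\tau^L-V^L_k(\theta)&=\sum_{k<\ell\le L}\ \sum_{j\le Z_\ell}\big[2V^L_\ell(\theta)\,\omega_\ell(j)-u_\ell(V^L_\ell(\theta))\big].
\end{aligned}
\end{equation}
Integrating out the levels in the reverse order of their construction, we see that the exponential of each right side has mean $1$. If $U_k(\lambda)$ or $V^L_k(\theta)$ is infinite, the same integration of $e^{\lambda\chi}$ or $e^{\theta\tau^L}$ gives $+\infty$ at the first level where $u_\ell$ is infinite. It remains to let $L\to\infty$, by monotone convergence.
\end{proof}

\subsection{The trajectory}

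Let $J$ be the integer with $S_k(J)<i\le S_k(J+1)$. Then $|J|$ is a nonincreasing function of $\zeta_k$, and $\E_\nu|J|<\infty$ because $\alpha_k>0$. Let $\cF$ be the $\sigma$-field generated by $(\zeta_\ell)_{\ell\ge k}$.

For $m\in\Z$ define sequences $(x_\ell(m))_{0\le\ell\le k}$ and $(z_\ell(m))_{\ell\ge k}$ by
\begin{align}
x_k&=J,& x_{k-1}&=2(i+J-1)+m,&\Delta x_\ell&=2S_\ell(x_\ell+1)\quad(1\le\ell<k),\label{eq:x}\\
z_k&=J,& z_{k+1}&=-m,&\Delta z_\ell&=2S_\ell(z_\ell)\quad(\ell>k).\label{eq:z}
\end{align}
Put
\[
\sX(m)=x_0(m),\qquad\sT(m)=\lim_{\ell\to\infty}\big(z_\ell(m)-z_{\ell+1}(m)\big)=J+m-2\sum_{\ell>k}S_\ell(z_\ell(m)).
\]

\begin{theorem}\label{thm:renewal}
Under $\nu$ the following hold.
\begin{enumerate}
\item The variables $\sT(m)$ are almost surely finite and are $\cF$-measurable. The increments $\tau_m=\sT(m)-\sT(m-1)$, $m\in\Z$, are i.i.d.\ copies of $\tau$, independent of $\zeta_k$. The increments $\chi_m=\sX(m)-\sX(m-1)$, $m\in\Z$, are i.i.d.\ copies of $\chi$, independent of $\cF$.
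\item Define $N(t)$ by $\sT(N(t)-1)<t\le\sT(N(t))$. Almost surely $|N(0)|\le|J|$, and $X^i_k(t)=\sX(N(t))$ for all $t\in\Z_{\ge0}$. In particular,
\begin{equation}\label{eq:Y}
Y(t)=\sum_{N(0)<m\le N(t)}\chi_m .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Condition on $\zeta_k$. The variable $z_\ell$ depends only on the levels below $\ell$, so $\E|S_\ell(z_\ell)|=\alpha_\ell\E|z_\ell|$. Put
\[
A_L=|J|+|J+m|+2\sum_{k<\ell\le L}\E|S_\ell(z_\ell)| .
\]
Then $\E|z_{L+1}|\le(L+1)A_L$, so $A_{L+1}\le(1+2(L+1)\alpha_{L+1})A_L$. Hence $A_L$ is bounded, and the series defining $\sT(m)$ converges almost surely.

The differences $Z^m_\ell=z_\ell(m-1)-z_\ell(m)$ satisfy $Z^m_k=0$, $Z^m_{k+1}=1$ and
\[
\Delta Z^m_\ell=2\sum_{j\in B^m_\ell}\zeta_\ell(j),\qquad B^m_\ell=\{j\ ;\ z_\ell(m)\le j<z_\ell(m-1)\}.
\]
By induction on $\ell>k$ they are positive. So the blocks $B^m_\ell$, $m\in\Z$, are disjoint and have sizes $Z^m_\ell$. They are determined by the levels below $\ell$, while $\zeta_\ell$ is an i.i.d.\ sequence independent of those levels. Revealing the levels one after another, we conclude that the $Z^m$ are independent copies of the upward process \eqref{eq:branching}. Moreover $\tau_m=\lim_\ell(Z^m_{\ell+1}-Z^m_\ell)$.

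For the jumps, condition on $\cF$ and reveal the levels $k-1,\dots,1$. The same argument applies to $Z^m_\ell=x_\ell(m)-x_\ell(m-1)$ and the blocks $B^m_\ell=\{j\ ;\ x_\ell(m-1)<j\le x_\ell(m)\}$, $1\le\ell<k$.

(2) Fix $t$, put $m=-h_k(J,t)$, and take $y_\ell$ from Lemma \ref{lem:sandwich} with $y_k=J$. We first show that $m=N(t)$.

Let $e_\ell=y_\ell-z_\ell(m)$. Then $e_k=e_{k+1}=0$. By \eqref{eq:sandwich} and the monotonicity of $S_\ell$, the inequality $e_\ell\ge0$ implies $\Delta e_\ell\ge0$. By induction $e_{\ell+1}-e_\ell\ge0$ for all $\ell\ge k$. Letting $\ell\to\infty$ gives $\sT(m)-t\ge0$.

Now let $e_\ell=z_\ell(m-1)-y_\ell$. Then $e_k=0$ and $e_{k+1}=1$. By \eqref{eq:sandwich}, the inequality $e_\ell\ge1$ implies $\Delta e_\ell\ge c_{\ell-1}-c_\ell$. By induction
\[
e_{\ell+1}-e_\ell\ge1+c_k-c_\ell\ge0,\qquad\ell\ge k .
\]
Since $c_\ell=0$ for large $\ell$, we get $t-\sT(m-1)\ge1$. Thus $N(t)=-h_k(J,t)$, and in particular $|N(0)|\le|J|$.

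For $\ell<k$ let $X_\ell$ be the position at time $t$ of the image of the tagged soliton at level $\ell$, and put $X_k=J$. The map on positions in Lemma \ref{lem:solitons} (2) is increasing, and at time $0$ it preserves both $\Z_{\ge0}$ and $\Z_{<0}$. So at level $k-1$ the tagged soliton is the $1$-soliton with label $(J,i-S_k(J))$. By \eqref{eq:sigma},
\[
X_{k-1}=\sigma_k(J,t)+2(i-S_k(J))-2=2(i+J-1)+m .
\]
For $1\le\ell<k$ we have $X_{\ell-1}=\sigma_\ell(X_\ell,t)+2\zeta_\ell(X_\ell)$. These formulas and \eqref{eq:gap} show that $h_\ell(X_\ell,t)=X_{\ell+1}$ for all $\ell<k$. So \eqref{eq:sigma} gives
\[
X_{\ell-1}=2X_\ell-X_{\ell+1}+2S_\ell(X_\ell+1),\qquad1\le\ell<k .
\]
This is \eqref{eq:x}. Hence $X_\ell=x_\ell(m)$, and $X^i_k(t)=\sX(m)$.
\end{proof}

Since $\tau_m\ge1$, the function $N$ has increments $0$ or $1$. The strong law of large numbers gives $N(n)/n\to1/w_k$ and $Y(n)/n\to v_k$ almost surely.

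\subsection{The unconditioned measure}

Let $\cE_\ell$ be the first positive record of $\eta^\ell_0$, and put $\cE=\cE_0$. By Lemma \ref{lem:skip}, $\Delta\cE_\ell=2S_\ell(\cE_\ell)$, and $\cE_\ell=1$ for large $\ell$. Therefore
\begin{equation}\label{eq:E}
\cE_\ell=1+2\sum_{b>\ell}(b-\ell)S_b(\cE_b),
\end{equation}
which is the usual count of the slots in an excursion \cite{FNRW,FG}. Let $\cE^L_\ell$ solve \eqref{eq:E} with the sum restricted to $b\le L$. It is nondecreasing in $L$ and in all the variables $\zeta_b(j)$, and it equals $\cE_\ell$ for large $L$. Its mean is $w^L_\ell$, so $\E_\nu\cE_\ell=w_\ell$.

The process $Y$ does not change if $\eta$ is shifted so that its last record in $(-\infty,0]$ moves to the origin. By shift invariance, the shifted configuration has law $w_0^{-1}\cE\,d\nu$ under $\mu$. In the rest of the paper we may therefore take
\begin{equation}\label{eq:mu}
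d\mu=w_0^{-1}\cE\,d\nu .
\end{equation}
In particular $\mu\ll\nu$ and $\nu\le w_0\mu$.

\section{Proofs of Theorem \ref{thm:main} (1) and Theorem \ref{thm:stable}}\label{sec:IP}

We use Esseen's concentration inequality \cite{E} in the following form. Let $\Sigma_n$ be a sum of $n$ i.i.d.\ variables, and let $\xi^{\mathrm s}$ be the difference of two of them. Then, with a universal constant $C$,
\begin{equation}\label{eq:esseen}
\sup_x\PP(|\Sigma_n-x|\le a)\le Ca\,\big(n\,\E\min(|\xi^{\mathrm s}|,a)^2\big)^{-1/2}.
\end{equation}
If the variance is infinite and $a=K\sqrt n$, the right side tends to $0$.

\subsection{Reduction to a random walk}

Let $a_n\to\infty$. Put $\xi_m=\chi_m-v_k\tau_m$ and
\[
\mathcal Y_n(t)=\frac{Y(\lfloor nt\rfloor)-v_knt}{a_n},\qquad W_n(t)=\frac1{a_n}\sum_{1\le m\le nt/w_k}\xi_m .
\]

\begin{lemma}\label{lem:reduction}
Let $\cS$ be a L\'evy process and $\PP\in\{\mu,\nu\}$. If $\mathcal Y_n\Rightarrow\cS$ in $M_1$ under $\PP$, then $W_n(1)\Rightarrow\cS(1)$ under $\nu$. The converse holds if $\liminf a_n/\sqrt n>0$.
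\end{lemma}

\begin{proof}
Deleting the first $M$ summands changes $W_n$ by $o(1)$ uniformly and makes it independent of $\xi_1,\dots,\xi_M$. Moreover $\E_\nu[\cE\mid\xi_1,\dots,\xi_M]\to\E_\nu[\cE\mid\xi_1,\xi_2,\dots]$ in $L^1$. By \eqref{eq:mu}, $W_n$ and $W_n(1)$ therefore have the same weak limits under $\mu$ as under $\nu$.

By Theorem \ref{thm:renewal} there is a finite random variable $R$ such that
\begin{equation}\label{eq:embed}
Y(\sT(m))-v_k\sT(m)=R+\xi_1+\dots+\xi_m,\qquad m\ge|J| .
\end{equation}
Take $m=\lfloor n/w_k\rfloor$. Then $W_n(1)=\mathcal Y_n(t_n)+o(1)$, where $t_n=\sT(m)/n\to1$ almost surely. The process $\cS$ is almost surely continuous at $1$, and $M_1$ convergence is locally uniform at continuity points of the limit \cite[Chapter 12]{W}. This proves the first assertion.

Conversely, suppose that $W_n(1)\Rightarrow\cS(1)$. By Skorokhod's theorem for sums of i.i.d.\ variables \cite{Sk}, $W_n\Rightarrow\cS$ in $J_1$, hence in $M_1$. Between the times $\sT(m-1)$ and $\sT(m)$, the increments of $Y(t)-v_kt$ from its initial value are
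\[
0,\quad\chi_m-v_k,\quad\chi_m-2v_k,\quad\dots,\quad\chi_m-v_k\tau_m=\xi_m .
\]
This sequence is within $\min(\chi_m,v_k\tau_m)$ of a monotone sequence from $0$ to $\xi_m$. By independence, $\E\min(\chi,v_k\tau)^2\le v_k\E\chi\,\E\tau<\infty$. So the largest of these errors over $m\le Cn$ is almost surely $o(\sqrt n)$, hence $o(a_n)$.

Up to a locally uniform error $o(1)$, the process $\mathcal Y_n$ is thus a monotone interpolation of the successive values of $W_n$, placed at the times $\sT(m)/n$ instead of $w_km/n$. The completed graphs of this interpolation and of $W_n$ can be parametrized with equal space coordinates, and with time coordinates that differ by at most $n^{-1}(w_k+\max_{0\le m\le Cn}|\sT(m)-w_km|)$. This tends to $0$ by the strong law. Hence $\mathcal Y_n\Rightarrow\cS$ in $M_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}

Suppose that $\sum_{\ell\ne k}\ell\beta_\ell<\infty$. Then $\Var\xi=w_kD_k<\infty$. The central limit theorem and Lemma \ref{lem:reduction} with $a_n=\sqrt n$ give the IP, because $M_1$ convergence to a continuous function is locally uniform.

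Suppose that the sum diverges. Then $\chi$ or $\tau$ has infinite variance. Since $\mu\ll\nu$, it is enough to prove \eqref{eq:spread} under $\nu$. Put
\[
\hat N(n)=\min\{m\ge0\ ;\ \tau_1+\dots+\tau_m\ge n\},\qquad\hat Y(n)=\chi_1+\dots+\chi_{\hat N(n)} .
\]
For $n\ge\max(0,\sT(0))$ we have $Y(n)=\hat Y(n-\sT(0))+\sX(0)-\sX(N(0))$. The two shifts in this formula are integer random variables that do not depend on $n$, so outside an event of small probability they take finitely many values. It therefore suffices to prove \eqref{eq:spread} for $\hat Y$.

If $\Var\chi=\infty$, condition on $\hat N(n)$, and use \eqref{eq:esseen} together with $\hat N(n)/n\to1/w_k$.

If $\Var\tau=\infty$, condition on $(\chi_m)$. Since $\chi_m\ge1$, the event $|\hat Y(n)-x|\le K\sqrt n$ implies $b<\hat N(n)\le b+M$, where $M=\lceil2K\sqrt n\rceil+1$ and $b$ is now deterministic. For $b<n/(2w_k)$ the probability of this tends to $0$ uniformly, by the law of large numbers. For larger $b$ we have
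\[
\tau_1+\dots+\tau_b<n\le\tau_1+\dots+\tau_{b+M}.
\]
The last $M$ terms sum to at most $2w_kM$ with probability tending to $1$. On that event $\tau_1+\dots+\tau_b\in[n-2w_kM,n]$. By \eqref{eq:esseen} the probability of this tends to $0$ uniformly in $b\ge n/(2w_k)$. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

Let $\Phi(x)=x^2/(1+|x|)$. This function is even and convex, and $\Phi(Cx)\le C^2\Phi(x)$ for $C\ge1$. Put
\[
\psi(y)=\int(e^{\ii yx}-1-\ii yx)\,\Pi_k(dx),\qquad G(y)=\int\Phi(yx)\,\Pi_k(dx).
\]
Since $\int x^2\,\Pi_k(dx)\ge D_k=\infty$, we have $y^2=o(G(y))$ as $y\to0$.

\begin{lemma}\label{lem:cf}
As $y\to0$,
\[
\E e^{\ii y\xi}-1=w_k\psi(y)+o(G(y))\qquad\text{and}\qquad G(y)=O(\E\Phi(y\xi)).
\]
\end{lemma}

\begin{proof}
Order the summands in \eqref{eq:xi} by the levels $k-1,\dots,1,k+1,k+2,\dots$, and within a level by $j$. Let $\xi_{\ell,j}$ be the sum of the terms that precede $(\ell,j)$, and let $\Xi<\infty$ be the sum of the moduli of all terms. The variable $\omega_\ell(j)$ is independent of $(Z_\ell,\xi_{\ell,j})$. Telescoping $e^{\ii y\xi}-1$ gives a series that converges absolutely in $L^1$, so
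\[
\E e^{\ii y\xi}-1=\sum_{\ell\ne k}\E\Big[\sum_{j\le Z_\ell}e^{\ii y\xi_{\ell,j}}\Big]\Big(\E e^{\ii yd_{k\ell}(\omega_\ell(1)-\alpha_\ell)}-1\Big).
\]
The first factor differs from $\E Z_\ell$ by at most $\ell\,\E[(\chi+\tau)\min(2,|y|\Xi)]$. By dominated convergence and \eqref{eq:size}, it equals $w_kf_{k\ell}(1+o(1))$ uniformly in $\ell$. The second factor equals
\[
e^{-\ii yd_{k\ell}\alpha_\ell}\,\E\big[e^{\ii yd_{k\ell}\omega_\ell(1)}-1-\ii yd_{k\ell}\omega_\ell(1)\big]+O(y^2\alpha_\ell^2).
\]
We have $|e^{\ii x}-1-\ii x|\le C\Phi(x)$ and $\sum_\ell\ell\alpha_\ell^2<\infty$. So the sum is $w_k\psi(y)+o(G(y))+O(y^2)$, which proves the first assertion.

The function $\Phi$ is superadditive on $[0,\infty)$, and $Z_\ell\ge|\ell-k|$. Hence
\[
G(y)\le C\sum_{\ell\ne k}|\ell-k|\,\E\Phi(2y\omega_\ell(1))\le C\big(\E\Phi(y\chi)+\E\Phi(y\tau)\big).
\]
By independence and Jensen's inequality, both $\E\Phi(y(\chi-s_k))$ and $\E\Phi(yv_k(\tau-w_k))$ are at most $\E\Phi(y\xi)$. So $G(y)\le C(\E\Phi(y\xi)+y^2)$, and the term $y^2$ can be absorbed in the left side.
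\end{proof}

Since $\Var\xi=\infty$, \eqref{eq:esseen} shows that $W_n(1)$ can converge only if $a_n/\sqrt n\to\infty$. So, by Lemma \ref{lem:reduction}, $\mathcal Y_n\Rightarrow\cS$ is equivalent to $W_n(1)\Rightarrow\cS(1)$. By \cite[XVII.1]{F} this is equivalent to
\begin{equation}\label{eq:attraction2}
\lim_{n\to\infty}\frac n{w_k}\big(\E e^{\ii y\xi/a_n}-1\big)=\log\E e^{\ii y\cS(1)},\qquad y\in\R .
\end{equation}

Let $Q=\Pi_k$ if \eqref{eq:attraction} holds, and let $Q$ be the law of $\xi$ if \eqref{eq:attraction2} holds. Put $H(a)=\int_{|x|\le a}x^2\,Q(dx)$. By the classical theory of domains of attraction \cite[XVII.5]{F}, the sequence $nH(a_n)/a_n^2$ is bounded. Because the index exceeds $1$, the same theory gives $a\int_{|x|>a}|x|\,Q(dx)=O(H(a))$. Hence $n\int\Phi(x/a_n)\,Q(dx)$ is bounded. In both cases it follows that $nG(y/a_n)$ is bounded for each $y$; in the second case we use the second assertion of Lemma \ref{lem:cf}. The first assertion of that lemma now shows that each of \eqref{eq:attraction} and \eqref{eq:attraction2} implies the other. \qed

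\section{Proof of Theorem \ref{thm:main} (2)}\label{sec:LDP}

Since $\nu\le w_0\mu$, it suffices to prove the upper bounds under $\mu$ and the lower bounds under $\nu$. Call $(\lambda,\theta)$ \emph{admissible} if $\lambda$ is interior to $\{U_k<\infty\}$, $\theta$ is interior to $\{V_k<\infty\}$, and $U_k(\lambda)+V_k(\theta)\le0$. If $(\lambda,\theta)$ occurs in \eqref{eq:I}, then $(\lambda-\e,\theta-\e)$ is admissible for every $\e>0$. So the supremum in \eqref{eq:I} may be restricted to admissible pairs.

\subsection{Exponential estimates}

The density $\cE$ need not have any moment beyond the first, so we cannot remove it by H\"older's inequality. We use its monotonicity instead.

\begin{lemma}\label{lem:tilt}
Let $\lambda_*\ge0$ be either $0$ or interior to $\{U_k<\infty\}$, and let $\theta_*\ge0$ be either $0$ or interior to $\{V_k<\infty\}$. There is a function $g$ of $\zeta_k$ with $\E_\nu[(1+|J|)g]<\infty$ and the following property. For all finitely supported real sequences with $\lambda_m\le\lambda_*$ and $\theta_m\le\theta_*$,
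\[
\E_\nu\Big[\cE\exp\sum_m(\lambda_m\chi_m+\theta_m\tau_m)\,\Big|\,\zeta_k\Big]\le g\,\exp\sum_m\big(U_k(\lambda_m)+V_k(\theta_m)\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa_\ell=U_\ell(\lambda_*)$ for $\ell<k$, $\kappa_k=0$, and $\kappa_\ell=V_\ell(\theta_*)$ for $\ell>k$. These numbers are nonnegative. Let $\hat\pi_\ell(x)$ be the probability measure proportional to $e^{2\kappa_\ell x}\pi_\ell(x)$, and let $\hat\alpha_\ell$ be its mean. We claim that $\sum_\ell\ell\hat\alpha_\ell<\infty$.

If $\theta_*=0$, then $\hat\pi_\ell=\pi_\ell$ for $\ell>k$. Otherwise choose $\e>0$ with $V_k(\theta_*+\e)<\infty$. By \eqref{eq:UV} we have $V_\ell(\theta_*+\e)\ge\kappa_\ell+\e$. Convexity of $u_\ell$ then gives $2\e\hat\alpha_\ell\le u_\ell(V_\ell(\theta_*+\e))$, and therefore
\[
2\e\sum_{\ell>k}(\ell-k)\hat\alpha_\ell\le V_k(\theta_*+\e)<\infty .
\]
The same argument with $U$ treats $\ell<k$. This proves the claim.

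Let $\hat\E$ be the expectation under the product measure with marginals $\hat\pi_\ell$, and put $g=\sup_L\hat\E[\cE^L_0\mid\zeta_k]$. By \eqref{eq:wbound} for the laws $\hat\pi_\ell$, the function $g$ is integrable. It is nondecreasing in $\zeta_k$, while $|J|$ is nonincreasing. So Harris's inequality gives $\E_\nu[|J|g]\le\E_\nu|J|\,\E_\nu g<\infty$.

Fix $L>k$, put $\tau^L_m=Z^m_{L+1}-Z^m_L$, and let
\[
H_L=\exp\sum_m\big(\lambda_m\chi_m-U_k(\lambda_m)+\theta_m\tau^L_m-V^L_k(\theta_m)\big).
\]
By \eqref{eq:tilt}, $H_L$ is the product of the factors $\exp(2\kappa_{\ell,m}\zeta_\ell(j)-u_\ell(\kappa_{\ell,m}))$ over $\ell\le L$ with $\ell\ne k$, over $m$, and over $j\in B^m_\ell$. Here $\kappa_{\ell,m}$ is $U_\ell(\lambda_m)$ or $V^L_\ell(\theta_m)$, so $\kappa_{\ell,m}\le\kappa_\ell$. Thus $H_L\,d\nu(\,\cdot\mid\zeta_k)$ is a probability measure.

Under this measure, reveal the levels in the order $k-1,\dots,1,k+1,\dots,L$. Given the earlier levels, the variables at level $\ell$ are independent. Each has the law $\pi_\ell$ tilted by a parameter at most $2\kappa_\ell$, so it is stochastically dominated by $\hat\pi_\ell$. Since $\cE^L_0$ is nondecreasing, we obtain $\E_\nu[\cE^L_0H_L\mid\zeta_k]\le g$. Let $L\to\infty$ and apply Fatou's lemma.
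\end{proof}

\begin{lemma}\label{lem:chernoff}
Let $(\lambda_r,\theta_r)$, $1\le r\le M$, be admissible. There is a constant $C$ such that, for all integers $0=n_0\le n_1\le\dots\le n_M$,
\[
\E_\mu\exp\sum_{r=1}^M\big[\lambda_r(Y(n_r)-Y(n_{r-1}))+\theta_r(n_r-n_{r-1})\big]\le C(n_M+1)^M .
\]
\end{lemma}

\begin{proof}
Let $\lambda_*=\max(0,\lambda_1,\dots,\lambda_M)$ and $\theta_*=\max(0,\theta_1,\dots,\theta_M)$. Decompose the expectation according to the values $m_r=N(n_r)$, $0\le r\le M$. Given $\zeta_k$, there are at most $(2|J|+1)(n_M+1)^M$ possibilities.

For each of them define two sequences. Put $\lambda'_m=\lambda_r$ for $m_{r-1}<m\le m_r$. Put $\theta'_m=\theta_r$ for $m_{r-1}<m<m_r$, and $\theta'_m=\theta_*$ for $m\in\{m_0,\dots,m_M\}$. All other values are $0$.

If $m_{r-1}<m<m_r$, the time interval $(\sT(m-1),\sT(m)]$ lies in $(n_{r-1},n_r]$. Every other time in $(0,n_M]$ lies in such an interval with $m\in\{m_0,\dots,m_M\}$. So, by \eqref{eq:Y}, the exponent in the lemma is at most $\sum_m(\lambda'_m\chi_m+\theta'_m\tau_m)$. By admissibility,
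\[
\sum_m\big(U_k(\lambda'_m)+V_k(\theta'_m)\big)\le(M+1)\big(U_k(\lambda_*)+V_k(\theta_*)\big).
\]
The result follows from \eqref{eq:mu} and Lemma \ref{lem:tilt}.
\end{proof}

\subsection{Upper bounds}

Fix $0=t_0<\dots<t_M=1$, and put $\delta_r=t_r-t_{r-1}$ and $n_r=\lfloor nt_r\rfloor$. Define
\[
\mathbf Y_n=\Big(\frac{Y(n_r)-Y(n_{r-1})}n\Big)_{1\le r\le M},\qquad\mathbf I(x)=\sum_{r=1}^M\delta_rI_k(x_r/\delta_r).
\]
Then $\mathbf I(x)$ is the supremum of $\sum_r(\lambda_rx_r+\theta_r\delta_r)$ over admissible pairs. Lemma \ref{lem:chernoff} and Chebyshev's inequality give
\[
\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log\mu(|\mathbf Y_n-x|<\e)\le-\mathbf I(x).
\]
This implies the upper bound for compact sets.

For $M=1$ we extend it to closed sets. By Jensen's inequality, $U_k(\lambda)\ge s_k\lambda$ and $V_k(\theta)\ge w_k\theta$. So every pair in \eqref{eq:I} satisfies $\lambda v_k+\theta\le0$. It follows that $I_k(v_k)=0$, and that $\lambda x+\theta>0$ forces $\lambda(x-v_k)>0$. Hence Lemma \ref{lem:chernoff} gives
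\[
\limsup_{n\to\infty}\frac1n\log\mu(Y(n)\ge nx)\le-I_k(x),\qquad x>v_k ,
\]
and the same bound for $\mu(Y(n)\le nx)$ when $x<v_k$. A closed set that does not contain $v_k$ is covered by at most two such half-lines whose endpoints belong to it. For a closed set containing $v_k$ the bound is trivial.

\subsection{Lower bound}

Let $U_k^*$ and $V_k^*$ be the Legendre transforms of $U_k$ and $V_k$. Cram\'er's theorem on $\R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}. So these are the rate functions for the averages of the $\chi_m$ and of the $\tau_m$.

Fix $x\in\R^M$, an open set $O\ni x$, numbers $\rho_1,\dots,\rho_M>0$, and a small $\e>0$. Choose an integer $K$ so that the event
\[
A=\{|J|\le K,\ \tau_m\le K\text{ for all }|m|\le K\}
\]
has positive probability. On $A$ we have $0\le\sT(K)\le K(2K+1)$, and $A$ is independent of $(\tau_m)_{m>K}$. Put $m_0=K$ and $m_r=m_{r-1}+\lfloor\rho_rn\rfloor$. Let $A_n\in\cF$ be the event that $A$ occurs and that $|\sT(m_r)-\sT(m_{r-1})-n\delta_r|<\e n$ for all $r$. By Cram\'er's theorem,
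\[
\liminf_{n\to\infty}\frac1n\log\nu(A_n)\ge-\sum_r\rho_rV_k^*(\delta_r/\rho_r).
\]
Since $N$ is $1$-Lipschitz, on $A_n$ we have $|N(n_r)-m_r|\le M\e n+O(1)$. So on $A_n$, given $\cF$, the coordinates of $n\mathbf Y_n$ are independent sums of $n(\rho_r+O(\e))$ copies of $\chi$. If the average of the $r$-th sum is within $\e$ of $x_r/\rho_r$ for each $r$, and $\e$ is small, then $\mathbf Y_n\in O$. Apply Cram\'er's theorem again, let $\e\to0$, and optimize over the $\rho_r$. This gives
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\nu(\mathbf Y_n\in O)\ge-\sum_r\delta_r\tilde I(x_r/\delta_r),
\end{equation}
where
\[
\tilde I(x)=\inf_{\rho>0}\rho\big[U_k^*(x/\rho)+V_k^*(1/\rho)\big].
\]

The function $\tilde I$ is convex and nonnegative, and it vanishes at $v_k$. An affine function $\lambda x+\theta$ lies below $\tilde I$ exactly when $\lambda x'+\theta z\le U_k^*(x')+V_k^*(z)$ for all $x'\in\R$ and $z>0$. Since $V_k^*(z)=\infty$ for $z<1$, this is equivalent to $U_k(\lambda)+V_k(\theta)\le0$. So $I_k$ is the supremum of the affine minorants of $\tilde I$, that is, its lower semicontinuous envelope. As $O$ is open and $x\in O$ is arbitrary, \eqref{eq:lower} yields the lower bound $-\inf_O\mathbf I$. With $M=1$ this completes the proof of the LDP for $Y(n)/n$.

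\subsection{Paths}

By \eqref{eq:UV}, $U_k$ is finite at some $\lambda>0$ if and only if each $\pi_\ell$ with $\ell<k$ has a finite exponential moment. If this fails, all pairs in \eqref{eq:I} have $\lambda\le0$. Then $I_k=0$ on $[v_k,\infty)$, so $I_k$ is not good.

If it holds, there is an admissible pair with $\lambda>0$, because $V_k(\theta)\le\theta$ for $\theta\le0$. Also $I_k=\infty$ on $(-\infty,0)$. Hence $I_k$ is good, and $\mathbf Y_n$ is exponentially tight by Lemma \ref{lem:chernoff}. So $\mathbf Y_n$ satisfies the full LDP with the good rate function $\mathbf I$, for every partition. The Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} gives the LDP with rate $\mathcal I_k$ in the space of all functions vanishing at $0$. We may restrict it to the closed subset of nondecreasing functions, which contains all the paths. \qed

\section{Proofs of Theorem \ref{thm:main} (3) and Corollary \ref{cor:q}}\label{sec:Lp}

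\subsection{Proof of Theorem \ref{thm:main} (3)}

We know that $Y(n)/n\to v_k$ almost surely. For sufficiency it is therefore enough to prove that $(Y(n)/n)^p$ is uniformly integrable. We have
\[
0\le\frac{Y(n)}n\le\bar\chi_n:=\frac1n\sum_{m=1}^n\chi_{N(0)+m},
\]
and, given $\cF$, the variable $\bar\chi_n$ is an average of $n$ independent copies of $\chi$. By \eqref{eq:branching} and Minkowski's inequality, $\|Z_{\ell-1}\|_p\le2(1+\|\omega_\ell(1)\|_p)\|Z_\ell\|_p$ for $1\le\ell<k$. Conversely $\chi\ge2\omega_\ell(1)$. So $\chi\in L^p$ if and only if each $\pi_\ell$ with $\ell<k$ has a finite $p$-th moment.

If $\chi\in L^p$, then $\bar\chi_n^p$ is uniformly integrable under $\nu$. If not, then \eqref{eq:Y} gives $\E_\nu Y(n)^p=\infty$ as soon as $\nu(N(n)>N(0))>0$. This proves the statement for $\nu$.

Assume now that the $(p+1)$-th moments are finite. We have $\cE_{\ell-1}\le2\cE_\ell+2S_\ell(\cE_\ell)$, so the same use of Minkowski's inequality gives $\E_\nu[\cE^{p+1}\mid\cF]^{1/(p+1)}\le C\cE_{k-1}$. By the conditional H\"older inequality,
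\[
\E_\nu\big[\cE\,\bar\chi_n^p\,\mathbf 1_{\{\bar\chi_n>K\}}\big]\le Cw_{k-1}\,\E_\nu\big[\bar\chi_n^{p+1}\mathbf 1_{\{\bar\chi_n>K\}}\big]^{p/(p+1)} .
\]
The right side tends to $0$ as $K\to\infty$, uniformly in $n$. This proves convergence in $L^p(\mu)$.

Finally, let $i\le0$ and $1\le\ell<k$. At time $0$ the position $x_\ell(N(0))$ of the tagged soliton at level $\ell$ is negative. The event $\{x_\ell(N(n))\ge0\}$ is independent of $\zeta_\ell$ and has positive probability for large $n$. On this event the site $0$ lies in a block $B^m_\ell$ with $N(0)<m\le N(n)$, so $Y(n)\ge2\zeta_\ell(0)$. Also $\cE\ge2\zeta_\ell(0)$ by \eqref{eq:E}. Hence $\E_\mu Y(n)^p=\infty$ for large $n$ if $\pi_\ell$ has an infinite $(p+1)$-th moment. \qed

\subsection{Proof of Corollary \ref{cor:q}}

Here $\beta_\ell=q_\ell/(1-q_\ell)^2$ and $\sup_\ell q_\ell<1$, so $\sum_\ell\ell\beta_\ell<\infty$. Geometric laws have exponential moments. So Theorem \ref{thm:main} gives all the limit theorems, and the formula for $D_k$ is \eqref{eq:DPi}.

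We have $u_\ell(\lambda)=\log\frac{1-q_\ell}{1-q_\ell e^{2\lambda}}$ if $q_\ell e^{2\lambda}<1$, and $u_\ell(\lambda)=\infty$ otherwise. So $u_\ell$, and with it $U_k$, is continuous as a map into $(-\infty,\infty]$.

To prove the same for $V_k$, fix $\theta_0>0$. Since $u_b(\theta_0+1)=O(q_b)$ as $b\to\infty$, there is $K\ge k$ with $\sum_{b>K}b\,u_b(\theta_0+1)\le1$. Backward induction gives $V^L_\ell(\theta_0)\le\theta_0+1$ for all $\ell\ge K$ and all $L$. Thus the convex functions $V_K$ and $V_{K+1}$ are finite and continuous on $(-\infty,\theta_0)$. On this interval, for $\ell\le K$,
\[
V_\ell=V_K+(K-\ell)(V_K-V_{K+1})+\sum_{\ell<b\le K}(b-\ell)\,u_b(V_b).
\]
By backward induction $V_k$ is continuous into $(-\infty,\infty]$ on $(-\infty,\theta_0)$, hence on all of $\R$.

It follows that the cumulant generating function $V_k$ is an increasing analytic bijection from its open domain onto $\R$. The constraint in \eqref{eq:I} therefore reads $\theta\le-\Lambda_k(\lambda)$, so $I_k=\Lambda_k^*$. The function $\Lambda_k$ is analytic on the open set $\{U_k<\infty\}$, and it tends to $\infty$ at the finite endpoint of this set if there is one. Differentiating $V_k(-\Lambda_k)=-U_k$ twice gives
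\[
V_k'(-\Lambda_k)\,\Lambda_k''=U_k''+V_k''(-\Lambda_k)\,(\Lambda_k')^2 .
\]
If $q_\ell>0$ for some $\ell\ne k$, then $\chi$ or $\tau$ is nondegenerate, so $\Lambda_k''>0$. By Legendre duality, $I_k$ is then analytic and strictly convex in the interior of its domain. \qed

\appendix

\section{Proof of Lemma \ref{lem:solitons}}\label{app}

We run the Takahashi--Satsuma algorithm on an excursion $0D$ while reading it from left to right. The letters that have been read and not yet deleted are kept on a stack of constant blocks. The record is the bottom block, and its length is regarded as infinite. A new letter is appended to the top block if it agrees with that block, and it opens a new block otherwise. If the two top blocks then have equal length, they are removed and form a soliton.

Between steps the lengths decrease strictly from bottom to top. So each removal is exactly the next step of the algorithm. Also, after each step the top block carries the letter just read, since the letters of the blocks alternate. Hence a site opens a new block if and only if it is not a slot.

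After a slot has been processed, the top block has length at least $2$. The sites before the next slot therefore annihilate in consecutive pairs, and these pairs are all the $1$-solitons. By \eqref{eq:gap} there are $\zeta(j)$ such pairs after $\sigma(j,t)$. If one site is left over, it is a top block of length $1$, and the next slot is appended to it. Thus every block of length at least $2$ above the bottom consists of a non-slot, the slot immediately after it, and possibly further slots.

Delete the first site of every block above the bottom, and discard the top block if it becomes empty. We claim that the result is the stack for $\eta'_t$ after the slots seen so far have been read. Indeed, reading a non-slot does not change the reduced stack. Reading a slot extends the top block of the reduced stack, or opens a new one if the original top block had length $1$. In both cases the two top lengths become equal in one stack exactly when they do in the other. This proves the claim, and with it the bijection in (2).

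The first site of $\gamma'$ is not a slot, so $c'(X(\gamma'),t)=1$. By \eqref{eq:gap},
\[
X(\gamma)=\sigma(X(\gamma')+1,t)-2=\sigma(X(\gamma'),t)+2\zeta(X(\gamma')).
\]

It remains to identify the successors. Consider the $1$-soliton with label $(j,a)$. If $\sigma(j,t)$ is not a record, then by \eqref{eq:move} the soliton with this label at time $t+1$ occupies the same two sites, with the letters flipped. If $\sigma(j,t)$ is a record, the soliton reads $10$ at both times and is shifted by one site. In either case the new head is the old tail.

For $k\ge2$ we use induction on $k$. The tail of $\gamma'$ contains no record, so $\sigma(\cdot,t+1)=\sigma(\cdot,t)$ on it by \eqref{eq:move}. Hence the soliton of $\eta_{t+1}$ that corresponds to the successor of $\gamma'$ has the tail of $\gamma$ as its head. \qed

\begin{thebibliography}{KNTW}

\bibitem[AN]{AN} A. Aggarwal and M. Nicoletti, \emph{Fluctuations for the Toda lattice}, arXiv:2604.14346.

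\bibitem[CS]{CS} D. A. Croydon and M. Sasada, \emph{Generalized hydrodynamic limit for the box-ball system}, Comm. Math. Phys. \textbf{383} (2021), 427--463.

\bibitem[DBD]{DBD} J. De Nardis, D. Bernard and B. Doyon, \emph{Hydrodynamic diffusion in integrable systems}, Phys. Rev. Lett. \textbf{121} (2018), 160603.

\bibitem[DZ]{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[E]{E} C. G. Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968), 290--308.

\bibitem[F]{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem[FFGS]{FFGS} P. A. Ferrari, C. Franceschini, D. G. E. Grevino and H. Spohn, \emph{Hard rod hydrodynamics and the L\'evy Chentsov field}, Ensaios Mat. \textbf{38} (2023); arXiv:2211.11117.

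\bibitem[FG]{FG} P. A. Ferrari and D. Gabrielli, \emph{BBS invariant measures with independent soliton components}, Electron. J. Probab. \textbf{25} (2020).

\bibitem[FNRW]{FNRW} P. A. Ferrari, C. Nguyen, L. T. Rolla and M. Wang, \emph{Soliton decomposition of the box-ball system}, Forum Math. Sigma \textbf{9} (2021), e60.

\bibitem[FO]{FO} P. A. Ferrari and S. Olla, \emph{Macroscopic diffusive fluctuations for generalized hard rods dynamics}, Ann. Appl. Probab. \textbf{35} (2025); arXiv:2305.13037.

\bibitem[GHKV]{GHKV} S. Gopalakrishnan, D. A. Huse, V. Khemani and R. Vasseur, \emph{Hydrodynamics of operator spreading and quasiparticle diffusion in interacting integrable systems}, Phys. Rev. B \textbf{98} (2018), 220303.

\bibitem[GW]{GW} P. W. Glynn and W. Whitt, \emph{Large deviations behavior of counting processes and their inverses}, Queueing Systems \textbf{17} (1994), 107--128.

\bibitem[KNTW]{KNTW} S. Kakei, J. J. C. Nimmo, S. Tsujimoto and R. Willox, \emph{Linearization of the box-ball system: an elementary approach}, arXiv:1709.10195.

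\bibitem[MIT]{MIT} J. Mada, M. Idzumi and T. Tokihiro, \emph{On the initial value problem of a periodic box-ball system}, J. Phys. A \textbf{39} (2006), L617--L623.

\bibitem[OSS]{OSS} S. Olla, M. Sasada and H. Suda, \emph{Scaling limits of solitons in the box-ball system}, arXiv:2411.14818.

\bibitem[S]{S} H. Suda, \emph{Seat number configuration of the box-ball system, and its relation to the 10-elimination and invariant measures}, arXiv:2312.15358.

\bibitem[Sk]{Sk} A. V. Skorokhod, \emph{Limit theorems for stochastic processes with independent increments}, Theory Probab. Appl. \textbf{2} (1957), 138--171.

\bibitem[TS]{TS} D. Takahashi and J. Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\bibitem[W]{W} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\bibitem[Z]{Z} M. Zamparo, \emph{Large deviations in discrete-time renewal theory}, Stochastic Process. Appl. \textbf{139} (2021), 80--109.

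\end{thebibliography}

\end{document}
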